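\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\ceq}{\stackrel{c}{\sim}}
\newcommand{\sceq}{\stackrel{sc}{\sim}}

\title{Typical Wilf Equivalences for Consecutive Patterns in Rooted Labeled Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ren showed that a $(1-o(1))^k$-fraction of the patterns of length $k$ satisfy a nontrivial c-forest-Wilf equivalence. We prove that all but an exponentially small fraction do, and that these patterns even lie in strong equivalence classes of exponential size. For strong equivalence, both assertions are optimal up to the constants in the exponents. The main tool for the converse is that strongly equivalent patterns have the same unordered binary search tree, apart from an initial portion controlled by their self-overlaps. We also show that the number of c-forest-Wilf equivalence classes is $e^{-\Theta(k)}k!$.
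\end{abstract}

\maketitle

\section{Introduction}

A rooted labeled forest \emph{consecutively avoids} a permutation, or pattern, $\pi$ of $[k]=\{1,\ldots,k\}$ if no downward path on $k$ vertices has its labels in the relative order of $\pi$. This notion is due to Anders and Archer \cite{AA}, and it extends the well-studied consecutive avoidance in permutations \cite{E}. Two patterns are \emph{c-forest-Wilf equivalent} if, for every $n$, they are avoided by equally many forests on $[n]$. The equivalence is \emph{strong} if their numbers of instances have the same distribution. Every pattern is strongly equivalent to itself and to its complement, and these equivalences are called \emph{trivial}.

Garg and Peng \cite{GP} carried the cluster method of Goulden and Jackson \cite{GJ} over to forests. They proved that $1324$ and $1423$ are strongly equivalent, and found no other nontrivial equivalence in length at most $5$, up to complementation. Ren \cite{R} then constructed many equivalences among \emph{grounded} patterns, which begin with $1,2,\ldots,s$ and have no increasing run of length $s+1$ after their first entry. To our knowledge, his bounds are the best available.

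\begin{thm}[Ren \cite{R}]\label{ren}
For each $c<1$ and all large $k$, at least $c^kk!$ patterns of length $k$ satisfy a nontrivial c-forest-Wilf equivalence. Some class contains at least $2^{k-4}$ patterns of length $k$.
\end{thm}

Grounded patterns make up at most a $1/k$-fraction of all patterns, so this construction says nothing about a typical pattern. Our main result is that nontrivial equivalences are in fact the rule.

\begin{thm}\label{main}
There is a constant $c>0$ such that, for all large $k$, all but at most $e^{-ck}k!$ patterns of length $k$ lie in a strong c-forest-Wilf equivalence class of size at least $2^{k/3000}$. In particular, at least $(1-e^{-ck})k!$ patterns satisfy a nontrivial c-forest-Wilf equivalence.
\end{thm}

We have not optimized the constants. Apart from them, the statement about strong equivalence cannot be improved.

\begin{thm}\label{sharp}
The number of patterns of length $k$ that satisfy no nontrivial strong c-forest-Wilf equivalence is $e^{-\Theta(k)}k!$. All but $o(k!)$ patterns lie in a strong class of size at most $2^{(2/3+o(1))k}$.
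\end{thm}

We can also count the classes to the same precision, and here we do not need the equivalence to be strong.

\begin{thm}\label{classes}
The patterns of length $k$ fall into $e^{-\Theta(k)}k!$ c-forest-Wilf equivalence classes. The same estimate holds for strong classes.
\end{thm}

For comparison, in the setting of permutations a positive proportion of all patterns lie in at most $k^2$ classes, namely those of the nonoverlapping patterns \cite{B,E}.

Theorem \ref{sharp} rests on a new necessary condition. Garg and Peng showed that the strong class of $\pi$ determines $\pi(1)$ up to complementation, and Ren obtained further conditions for pairs of grounded patterns. We show that the class usually determines almost all of the binary search tree of $\pi$, with vertices labeled by insertion time and with left and right forgotten. Below, $\ov(\pi)$ is the length of the longest prefix of $\pi$ whose relative order occurs consecutively elsewhere in $\pi$.

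\begin{thm}\label{rigid}
Let $\pi$ and $\pi'$ be strongly c-forest-Wilf equivalent patterns of length $k$ with $\ov(\pi),\ov(\pi')\le b$. Then their search trees induce the same forest on $\{b+2,\ldots,k\}$.
\end{thm}

The pair $1324$, $1423$, for which $b=2$, shows that $b+2$ cannot be replaced with $b+1$. Theorem \ref{rigid} also implies that Ren's bound $2^{k-4}$ is optimal up to a constant factor among patterns of bounded overlap (Corollary \ref{size}).

We do not obtain a full classification, or an exponential upper bound valid for every class. Theorems \ref{sharp} and \ref{rigid} are proved only for strong equivalence.

Section \ref{def} sets up the terminology. In Section \ref{suff}, we construct equivalences and prove Theorem \ref{main}. Section \ref{nec} is devoted to necessary conditions and contains the proofs of Theorems \ref{rigid}, \ref{sharp}, and \ref{classes}, in that order.

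\section{Definitions and Notations}\label{def}

Trees and forests are rooted and unordered, and their vertices have distinct labels. Roots have depth $1$, and each vertex is its own ancestor and descendant. Throughout, $\pi$ and $\pi'$ are patterns of length $k\ge2$, and a prime on a quantity associated with $\pi$ denotes the same quantity for $\pi'$. An \emph{instance} of $\pi$ is a downward path on $k$ vertices whose labels have the relative order of $\pi$. We write $\ceq$ and $\sceq$ for c-forest-Wilf equivalence and its strong version, and $\overline\pi(i)=k+1-\pi(i)$ for the complement.

\begin{defn}
An \emph{$m$-cluster} is a labeled tree with $m\ge1$ marked instances of $\pi$ that together cover all of its edges. It is \emph{primitive} if every marked instance starts at the root. Let $r_{n,m}$ be the number of $m$-clusters on $[n]$, and let $C(z,u)=\sum r_{n,m}u^mz^n/n!$.
\end{defn}

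\begin{thm}[{\cite[Theorems 6.2 and 1.5]{GP}}]\label{gp}
We have $\pi\sceq\pi'$ if and only if $r_{n,m}=r'_{n,m}$ for all $n,m$. In that case, $\pi'(1)\in\{\pi(1),k+1-\pi(1)\}$.
\end{thm}

The same method gives the following statement about avoidance.

\begin{lem}\label{ordinary}
If $\pi\ceq\pi'$, then $\sum_m(-1)^mr_{n,m}=\sum_m(-1)^mr'_{n,m}$ for all $n$.
\end{lem}

\begin{proof}
Let $G(z)$ be the exponential generating function of trees avoiding $\pi$, so that $e^G$ is that of forests. By inclusion-exclusion, $G$ counts trees with any number $m$ of marked instances, with sign $(-1)^m$. Delete the edges that lie in no marked instance. The component of the root is a single vertex or a cluster, and each of its vertices carried an arbitrary set of marked trees. Thus $G=w+C(w,-1)$ with $w=ze^G$. As $w$ is an invertible series, $G$ determines $C(\cdot,-1)$.
\end{proof}

\begin{defn}
A \emph{window} of $\pi$ is an interval of positions $[a+1,a+\ell]$, with $a\ge1$ and $\ell\ge2$, on which $\pi$ has the same relative order as on $[1,\ell]$. The \emph{overlap} $\ov(\pi)$ is the greatest length of a window, or $1$ if there is none. A position is \emph{free} if it exceeds $\ov(\pi)$ and lies in no window.
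\end{defn}

An initial segment of a window is again a window if it has length at least $2$. When two instances with different starting vertices meet, their intersection is an initial segment of the lower one, and it is a single vertex or a window of the upper one.

\begin{defn}
The values $\pi(1),\ldots,\pi(j)$ cut the real line into $j+1$ open intervals. For each interval, the set of positions whose values lie in it is a \emph{gap of level $j$}. Gaps may be empty. Position $j$ lies in a gap $D_j$ of level $j-1$, and $D_j\setminus\{j\}$ splits into two gaps $A_j$ and $B_j$ of level $j$. The \emph{search tree} of $\pi$ is the unordered tree on $[k]$ in which $D_j$ is the set of descendants of $j$. We write $F_j$ for the forest it induces on $[j+1,k]$.
\end{defn}

The components of $F_j$ are the nonempty gaps of level $j$, and each $\pi(D_j)$ is an interval of integers. A pattern is determined by its search tree and one binary choice at each non-leaf vertex.

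\begin{exmp}\label{ex}
The windows of $2531674$ are $[4,5]$ and $[5,6]$, and its free positions are $3$ and $7$. In its search tree, $1$ has children $2$ and $4$, and $2$ has children $3$ and $5$. We have $D_3=\{3,7\}$ and $D_5=\{5,6\}$.
\end{exmp}

\section{Equivalences for Almost All Patterns}\label{suff}

Ren's construction \cite[Section 4.1]{R} rearranges an interval of values whose two neighboring values occur earlier in the pattern. We use the same move, but replace the hypothesis that $\pi$ is grounded with a condition on the entries being moved.

\subsection{A recursion for clusters}

As in \cite{EKP,LS}, it is convenient to use real labels. Fix $z,u>0$. Let $\Delta_j$ be the set of $x\in(0,z)^j$ with the relative order of $\pi(1),\ldots,\pi(j)$, and let $I(x)=\{y:(x,y)\in\Delta_{j+1}\}$. Let $W_j$ consist of $1$ and the lengths of the windows ending at $j$. We write $x^{(\ell)}$ for the last $\ell$ coordinates of $x$.

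\begin{lem}\label{rec}
There are functions $g_j:\Delta_j\to[1,\infty]$ with $g_k=1+u$ and $C(z,u)=\int_0^z(g_1(x)-1)\,dx$ such that
\begin{equation}\label{system}
\log g_j(x)=\int_{I(x)}\bigl(g_{j+1}(x,y)-1\bigr)\prod_{\ell\in W_{j+1}}g_\ell\bigl((x,y)^{(\ell)}\bigr)\,dy\qquad(1\le j<k).
\end{equation}
They are bounded if $(1+u)z<1/e$. If bounded measurable functions $\hat g_j\ge1$ with $\hat g_k=1+u$ satisfy \eqref{system} with $\ge$ in place of $=$, then $g_j\le\hat g_j$ for all $j$.
\end{lem}

\begin{proof}
Take a path labeled by $x\in\Delta_j$, where $j<k$. A \emph{branch} for $x$ is a tree attached by an edge below the end of the path, together with marked instances ending in this tree. We require that these cover all the new edges and that at least one starts at the top of the path. To weigh the branches with $n$ vertices and $m$ marked instances, number their vertices, integrate $u^m$ over their labels in $(0,z)$, and divide by $n!$. Let $\log g_j(x)$ be the total weight. By the exponential formula, $g_j(x)$ is the weight of all sets of branches. This gives the formula for $C$, as well as the bound $g_j\le\sum_n(n+1)^{n-1}((1+u)z)^n/n!$.

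The top vertex of a branch has a label $y\in I(x)$. Classify the subtrees rooted at its children by the highest starting vertex of a marked instance entering them. Each is then a branch for $(x,y)^{(\ell)}$, for a unique $\ell\in W_{j+1}\cup\{j+1\}$. If $j+1<k$, the only constraint is that $\ell=j+1$ occurs. If $j+1=k$, then $\ell=k$ cannot occur, and the instance $(x,y)$ must be marked. This proves \eqref{system}.

The same decomposition bounds the weight of branches of depth at most $d+1$ in terms of those of depth at most $d$. The last assertion follows by induction on $d$ and monotone convergence.
\end{proof}

\subsection{Reflecting a free subtree}

\begin{prop}\label{flip}
Suppose that all positions in $D=D_v$ are free and that no two are consecutive. Obtain $\pi'$ from $\pi$ by applying the order-reversing bijection of $\pi(D)$ to the entries in $D$. Then $\pi$ and $\pi'$ have the same search tree and the same windows, and $\pi\sceq\pi'$.
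\end{prop}

\begin{proof}
The reflection only exchanges left and right at the vertices of $D$, so the search tree is unchanged. It also preserves the relative order on any set containing at most one position of $D$. Hence every window of $\pi$ is a window of $\pi'$. Suppose that $\pi'$ has a window $[a+1,a+\ell]$ such that it or $[1,\ell]$ meets $D$, and take $\ell$ minimal. Each of these two intervals contains at most one position of $D$, by hypothesis if $\ell=2$ and by minimality otherwise. So this is a window of $\pi$, contradicting freeness. Thus the windows agree, and the hypothesis is symmetric in $\pi$ and $\pi'$.

Let $(1+u)z<1/e$, and let $\mu$ be the measure $g_1(y)\,dy$. We regard \eqref{system} as an integral against $\mu$, with the factor $\ell=1$ removed. Define $\Phi_j:\Delta'_j\to\Delta_j$ to be the identity for $j<v$. For $j\ge v$, the coordinates of $x$ indexed by $D$ are exactly those in the interval $I(x_1,\ldots,x_{v-1})$. Let $\Phi_j$ apply to them the unique decreasing homeomorphism of this interval that preserves $\mu$.

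For $x\in\Delta'_j$, we have $\Phi_{j+1}(x,y)=(\Phi_jx,y^*)$, where $y\mapsto y^*$ is a $\mu$-preserving bijection from $I'(x)$ to $I(\Phi_jx)$. Each factor $g_\ell$ with $2\le\ell\in W_{j+1}$ has $\ell<v$ and involves no coordinate indexed by $D$. Substituting $y^*$ for $y$ therefore shows that the functions $g_j\circ\Phi_j$ solve \eqref{system} for $\pi'$. Lemma \ref{rec} gives $g_1'\le g_1$, and equality holds by symmetry. Hence $C=C'$, and Theorem \ref{gp} applies.
\end{proof}

For instance, Example \ref{ex} gives $2531674\sceq2541673$.

\subsection{Free subtrees of a random pattern}

In this subsection, $\pi$ is the relative order of independent uniform variables $X_1,\ldots,X_k\in(0,1)$. Let $Z_K$ be the number of positions lying in a window of length greater than $K$.

\begin{lem}\label{long}
A given interval of length $\ell$ is a window with probability at most $4^\ell/\ell!$. For each $\delta>0$, there is a $K\ge3$ such that $\mathbb P(Z_K\ge\delta k)\le2^{-k}$ for all large $k$.
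\end{lem}

\begin{proof}
Consider $[a+1,a+\ell]$. If $a\ge\ell$, the probability is $1/\ell!$. If $a<\ell$, let $\sigma$ be the pattern of the first $a+\ell$ entries, and suppose the interval is a window. The last $a$ entries of $\sigma$ and the set of its first $a$ entries determine the increasing bijection $\sigma(i+a)\mapsto\sigma(i)$, and hence determine $\sigma$. This leaves at most $4^\ell(a+\ell)!/\ell!$ possibilities.

In particular, the probability of a window of length at least $\delta k/4$ is superexponentially small. If there is none and $Z_K\ge\delta k$, then the windows of length greater than $K$ starting after position $K$ cover at least $\delta k/2$ positions. A minimal subcover splits into two families of disjoint intervals, one of which covers at least $\delta k/4$ positions.

There are at most $3^k$ choices for this family, and each contains at least $\delta k/(8K)$ disjoint blocks of $K$ consecutive positions. Each block must repeat the relative order of a specified block lying entirely before it. Given all earlier variables, this has probability $1/K!$. The total is at most $3^k(K!)^{-\delta k/(8K)}$, which is below $3^{-k}$ when $K$ is large.
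\end{proof}

A \emph{cherry} is a pair of nonconsecutive positions holding values $v$ and $v+1$, where $2\le v\le k-2$, such that $v-1$ and $v+2$ occur before both. Cherries are sets of the form $D_j$, so distinct cherries are disjoint. Given $K$, call a position $i$ with $2K<i<k$ \emph{locally free} if it lies in no window of length at most $K$.

\begin{lem}\label{cherries}
Fix $K\ge3$. With probability $1-e^{-\Omega(k)}$, the number $Y$ of cherries with both positions locally free is at least $k/2400$.
\end{lem}

\begin{proof}
Condition on the pattern $\rho$ of the first $K$ entries. By complementation, assume $\rho(1)<\rho(2)$. Then $i$ is locally free if and only if $X_{i-1}>X_i>X_{i+1}$ and, for $3\le\ell\le K$, the $\ell$ entries ending at $i$ do not have the order of $\rho(1),\ldots,\rho(\ell)$. Let $f(x)$ be the probability of this event given $X_i=x$. The probability that these $\ell$ entries have a specified order ending in a descent, and that $X_{i+1}<X_i$, is at most $(\ell-1)/(\ell+1)!$. Hence
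\[\int_0^1f\ge\frac16-\sum_{\ell\ge3}\frac{\ell-1}{(\ell+1)!}=e-\frac83>\frac1{20}.\]

Fix $x\in(0,1)$ and let $v=\lfloor xk\rfloor$. With probability $1/6-o(1)$, the values $v,v+1$ form a cherry and the positions of $v-1,\ldots,v+2$ are more than $2K$ apart from each other and from both ends. Fix these positions. Before conditioning on $\rho$, the first $K$ entries and the entries within distance $K$ of the cherry form a uniform sample of the remaining values. After division by $k$, they converge in distribution to independent uniform variables. Thus $v$ contributes to $Y$ with conditional probability tending to $f(x)^2/6$. By bounded convergence and the Cauchy--Schwarz inequality,
\[\lim_{k\to\infty}\frac{\mathbb E[Y\mid\rho]}k=\frac16\int_0^1f^2>\frac1{2400}.\]

Treat $(X_1,\ldots,X_K)$, conditioned on $\rho$, as one variable. Changing it or any later $X_i$ affects $O(K)$ cherries and the local freeness of $O(K)$ positions. The bounded differences inequality \cite{M} gives $\mathbb P(Y\le\mathbb E[Y\mid\rho]-t\mid\rho)\le\exp(-\Omega(t^2/(K^2k)))$, which finishes the proof.
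\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $K$ by Lemma \ref{long} with $\delta=1/24000$. A position that is locally free but not free either lies in a window of length greater than $K$, or is at most $\ov(\pi)$. In the latter case $K<\ov(\pi)\le Z_K$. So there are at most $2Z_K$ such positions. With probability $1-e^{-\Omega(k)}$, at least $k/2400-2\delta k=k/3000$ cherries therefore consist of free positions. By Proposition \ref{flip}, swapping the entries of one of them preserves the strong class, the search tree, and the free positions. We may thus swap any subset of them.
\end{proof}

\section{Necessary Conditions for Equivalence}\label{nec}

\subsection{Counting primitive clusters}

The \emph{shape} of a primitive cluster is its underlying unlabeled tree $S$, all of whose leaves have depth $k$. For $w\in S$ and $A\subseteq[k]$, let $N_A(w)$ be the number of descendants of $w$ with depth in $A$.

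\begin{lem}\label{shape}
The number of primitive clusters of shape $S$ is
\[\frac1{|\operatorname{Aut}S|}\prod_{v\in S}\prod_A\frac{(\sum_wN_A(w))!}{\prod_wN_A(w)!},\]
where $A$ ranges over the gaps whose level is the depth of $v$, and $w$ over the children of $v$. In particular, it depends only on $S$ and the search tree.
\end{lem}

\begin{proof}
Work upward from the leaves. An admissible order on the ancestors and descendants of $v$ is obtained by choosing one for each child of $v$ and shuffling these within each interval cut out by the ancestors of $v$. Finally, $\operatorname{Aut}S$ acts freely on the labelings.
\end{proof}

Thus the number of primitive $2$-clusters whose instances share exactly $j$ vertices is
\begin{equation}\label{two}
\frac12\prod_{A\text{ of level }j}\binom{2|A|}{|A|}.
\end{equation}
The effect of merging two gaps on such a product is measured by
\[R(\alpha,\beta;\gamma,\delta)=\binom{\alpha+\beta+\gamma+\delta+2}{\alpha+\gamma+1}\binom{\alpha+\beta}{\alpha}^{-1}\binom{\gamma+\delta}{\gamma}^{-1},\qquad R(a,c)=R(a,a;c,c).\]

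\begin{lem}\label{ratio}
The following hold for nonnegative integer arguments.
\begin{enumerate}
\item[(i)] $R(a,c)$ is strictly increasing in each variable, and $R(a,c)<4^{a+1}/\binom{2a}a$.
\item[(ii)] For fixed $a$ and $\gamma,\delta\to\infty$, we have $R(a,a;\gamma,\delta)\sim\bigl((\gamma+\delta)^2/(\gamma\delta)\bigr)^{a+1}/\binom{2a}a$.
\item[(iii)] If $\alpha,\beta,\gamma,\delta\ge a\ge1$, then $R(\alpha,\beta;\gamma,\delta)\ge\max(5,c_0\sqrt a)$ for an absolute constant $c_0>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) follows by cancelling factorials. Part (i) follows from (ii) and the strict log-convexity of the central binomial coefficients.

For (iii), let $N=\alpha+\beta+\gamma+\delta$ and $V_s=\binom{\alpha+\beta}{\alpha+s}\binom{\gamma+\delta}{\gamma-s}$. Then
\[\binom{N+2}{\alpha+\gamma+1}\ge4\frac{N+1}{N+2}\binom N{\alpha+\gamma}=4\frac{N+1}{N+2}\sum_sV_s.\]
For $|s|\le a$, we have $V_sV_{-s}/V_0^2=\phi_s(\alpha)\phi_s(\beta)\phi_s(\gamma)\phi_s(\delta)$, where $\phi_s(x)=\prod_{t=1}^{|s|}\frac{x+1-t}{x+t}$ is nondecreasing for $x\ge a$. The AM--GM inequality gives $R(\alpha,\beta;\gamma,\delta)\ge4\frac{4a+1}{4a+2}\sum_{|s|\le a}\phi_s(a)^2=R(a,a)$. Finally, $R(a,a)\ge R(1,1)=5$, and $R(a,a)\asymp\sqrt a$ by Stirling's formula.
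\end{proof}

\subsection{Recovering the search tree}

To prove Theorem \ref{rigid}, we evaluate $C(z,u)$ with $z\to0$ and $u\to\infty$. We tune $u$ so that the dominant clusters follow a path down to a chosen depth $j$ and branch heavily below it. A second-order term then detects which gaps contain a position greater than $j$. Asymptotics of cluster counts were used for a related purpose by Lee and Sah \cite{LS}.

Describe $x\in\Delta_i$ by the lengths $\xi_A$ of the intervals into which it cuts $(0,z)$, indexed by the gaps $A$ of level $i$. Write $\langle f\rangle$ for the integral of $f$ over this simplex, which has volume $z^i/i!$. Let $J_i$ denote integration over $x_i$, so that $\langle J_if\rangle=\langle f\rangle$. In the notation $\xi^{[a]}=\xi^a/a!$, the operator $J_i$ replaces $\xi_{A_i}^{[a]}\xi_{B_i}^{[c]}$ with $\xi_{D_i}^{[a+c+1]}$. Define
\[p_k=u,\qquad p_{i-1}=\exp(J_ip_i)-1,\qquad P(z)=\langle p_1\rangle.\]
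By the proof of Lemma \ref{rec}, $P$ is the generating function of primitive clusters. For fixed $u$, each $p_i$ is an entire power series with nonnegative coefficients in the lengths of the nonempty gaps, and it depends only on $F_i$. Let $M_i$ be its supremum on the simplex, and put
\[M=\max_iM_i,\qquad\Lambda=(2+\log(1+M))^k.\]

\begin{lem}\label{estimates}
For $2\le i\le k$, we have
\begin{equation}\label{lower}
\log(1+M_{i-1})\ge\frac{zM_i}{4\Lambda},\qquad\langle p_i\rangle\ge\frac{M_i}{4\,i!}\Bigl(\frac z\Lambda\Bigr)^i.
\end{equation}
If $\ov(\pi)\le b<k$ and $\prod_{\ell\le b}(1+M_\ell)\le1+\delta$, then
\begin{equation}\label{sandwich}
(1+\delta)^{-\Lambda}P(z)\le C\bigl(z/(1+\delta),u\bigr)\le P(z).
\end{equation}
\end{lem}

\begin{proof}
Let $E=\sum_A\xi_A\,\partial/\partial\xi_A$, so that $EJ_i=J_i(E+1)$. Suppose that $Ep_i\le tp_i$, and let $\lambda=J_ip_i\le\log(1+M)$. Then
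\[Ep_{i-1}\le(1+t)\lambda e^\lambda\le(1+t)(1+\lambda)p_{i-1}.\]
By induction, $Ep_i\le(\Lambda-1)p_i$ wherever $\xi\ge0$ and $\sum\xi_A\le z$. Hence $p_i(\theta\xi)\ge\theta^\Lambda p_i(\xi)$ and $P(\theta z)\ge\theta^\Lambda P(z)$ for $0<\theta\le1$. If $\xi^*$ maximizes $p_i$, then $p_i\ge M_i/4$ whenever $\xi\ge(1-1/\Lambda)\xi^*$ coordinatewise. This leaves a length $z/\Lambda$ to distribute. Assigning it to $A_i$ and $B_i$ gives the first bound in \eqref{lower}, and distributing it arbitrarily gives the second.

The first inequality in \eqref{sandwich} now follows from $C\ge P$. For the second, consider the functions $\hat g_i(\xi)=1+p_i((1+\delta)\xi)$ for labels in $(0,z/(1+\delta))$. They satisfy $\log\hat g_{i-1}=(1+\delta)J_i(\hat g_i-1)$, and their product over any $W_i$ is at most $1+\delta$. So Lemma \ref{rec} gives $g_1\le\hat g_1$.
\end{proof}

\begin{lem}\label{compare}
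Suppose that $\pi\sceq\pi'$, that both overlaps are at most $b$, and that $F_h=F_h'$ for some $h\ge b+2$. Fix $j$ with $h\le j<k$. Call a gap of level $h$ \emph{large} if it contains a position greater than $j$, and \emph{small} otherwise. As $L\to\infty$, there are finitely supported random vectors $\alpha,\beta$, indexed by these gaps, with the following properties.
\begin{enumerate}
\item[(i)] Uniformly on their support, $\alpha_A=\beta_A=|A|$ for small $A$, and $\alpha_A\asymp\beta_A\asymp L^{\max A-j}$ for large $A$.
\item[(ii)] Writing $R_{A,B}=R(\alpha_A,\beta_A;\alpha_B,\beta_B)$, we have $\mathbb ER_{A_h,B_h}\sim\mathbb ER_{A_h',B_h'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Implied constants may depend on $k$. Let $z=e^{-L}$. Since $M_j$ increases continuously from $0$ to $\infty$ with $u$, we can choose $u$ so that $M_j=z^{-1/2}$. For both patterns, the recursion gives $M_i=O(z^{j-i-1/2})$ when $i\le j$. As $p_i=p_i'$ for $i\ge h$, it follows that $M=M'$. Either $M=M_j$, or \eqref{lower} gives $zM\le4\Lambda\log(1+M)$. In both cases, $M\le z^{-2}$ for large $L$, so $\Lambda=O(L^k)$.

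Put $N=z^{2j-h}$. We may apply \eqref{sandwich} to both patterns with a common $\delta=O(z^{j-b-1/2})$. Since $C=C'$ and $P,P'=O(z^{j-1/2})$, we get
\begin{equation}\label{diff}
P-P'=O(\Lambda z^{2j-b-1})=O(\Lambda zN).
\end{equation}
For $2\le i\le h$, expanding the exponential gives $\langle p_{i-1}\rangle=\langle p_i\rangle+(\frac12+O(z^{1/2}))\langle(J_ip_i)^2\rangle$, and the last integral is $O(z^{2j-i})$. Therefore
\begin{equation}\label{expand}
P=\langle p_h\rangle+\tfrac12\langle(J_hp_h)^2\rangle+O(z^{1/2}N).
\end{equation}
The first term is the same for both patterns, because the simplex is symmetric in the $\xi_A$.

We next discard clusters that branch atypically. Choose a constant $\kappa>0$ so small that $\sum_{q\notin[\kappa L,L/\kappa]}(3L)^q/q!\le z^{-1/4}$ for large $L$. Define
\[\tilde p_k=u,\qquad\tilde p_{i-1}=\sum_{\kappa L\le q\le L/\kappa}\frac{(J_i\tilde p_i)^q}{q!}\quad(j<i\le k).\]
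We claim that $0\le p_i-\tilde p_i\le z^{3/4}L^{O(1)}p_i+2z^{-1/4}$ for $i\ge j$. If this holds for $i$, then $J_ip_i\le3L$ gives $J_ip_i-J_i\tilde p_i\le\eta$ with $\eta=z^{3/4}L^{O(1)}$. Hence $p_{i-1}-\tilde p_{i-1}\le\eta(1+p_{i-1})+z^{-1/4}$, which proves the claim by induction.

In particular, $p_j=\tilde p_j+O(z^{-1/4})$. Let $f=J_{h+1}\cdots J_j\tilde p_j$, a polynomial that is the same for both patterns. The recursion gives $p_h=f+O(z^{j-h-1/4})$. With $Q=\langle(J_hf)^2\rangle$ and $Q'=\langle(J_h'f)^2\rangle$, equations \eqref{diff} and \eqref{expand} yield $Q-Q'=O(z^{1/4}N)$. On the other hand, the Cauchy--Schwarz inequality and \eqref{lower} give
\[Q\ge z^{1-h}\langle\tilde p_j\rangle^2\ge NL^{-O(1)}.\]
Thus $Q\sim Q'$.

Write $f=\sum_\alpha c_\alpha\prod_A\xi_A^{[\alpha_A]}$ with all $c_\alpha>0$. By construction, $\alpha_A=\sum_{i\in A}n_i$, where $n_i=1$ for $i\le j$ and $(\kappa L)^{i-j}\le n_i\le(L/\kappa)^{i-j}$ for $i>j$. Multiplying out gives $Q=\sum_{\alpha,\beta}w_{\alpha\beta}R_{A_h,B_h}$, where
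\[w_{\alpha\beta}=c_\alpha c_\beta\frac{z^{|\alpha|+|\beta|+h+1}}{(|\alpha|+|\beta|+h+1)!}\prod_A\binom{\alpha_A+\beta_A}{\alpha_A}.\]
The same weights give $Q'=\sum w_{\alpha\beta}R_{A_h',B_h'}$. Choose $(\alpha,\beta)$ with probability proportional to $w_{\alpha\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
The forests $F_k$ and $F_k'$ are empty, so it suffices to show that $F_h=F_h'$ implies $F_{h-1}=F_{h-1}'$ for $h\ge b+2$. Write $\{A_h,B_h\}=\{A,B\}$ with $\max A\le\max B$, where $\max\emptyset=0$, and define $A',B'$ likewise. A component of $F_h$ is determined by its maximum, so we need only compare maxima.

Since $h-1>b$, all $2$-clusters with $2k-h+1$ vertices are primitive. By \eqref{two},
\begin{equation}\label{cold}
R(|A|,|B|)=R(|A'|,|B'|).
\end{equation}
Suppose that $\max B>\max B'$, and apply Lemma \ref{compare} with $j=\max B-1$. Of our four gaps, only $B$ is large. By Lemma \ref{ratio}(ii), $R_{A,B}\ge(1-o(1))4^{|A|+1}/\binom{2|A|}{|A|}$. But $R_{A',B'}$ is the constant \eqref{cold}, which is strictly below this limit by Lemma \ref{ratio}(i). This is a contradiction, so $B=B'$ by symmetry.

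Now suppose that $\max A>\max A'$, and take $j=\max A-1$. Then $A$ and $B$ are large, so $R_{A,B}\to\infty$ uniformly by Lemma \ref{ratio}(iii). Since $A'$ is small and $\alpha_B\asymp\beta_B$, Lemma \ref{ratio}(ii) shows that $R_{A',B}$ is bounded. This is again a contradiction, so $A=A'$.
\end{proof}

\begin{cor}\label{size}
Let $\ov(\pi)\le b<k$, and let $\nu$ be the number of non-leaf vertices in the search tree of $\pi$. At most $(b+1)!(b+2)!2^\nu$ patterns of overlap at most $b$ are strongly equivalent to $\pi$.
\end{cor}

\begin{proof}
Such a pattern has the same forest $F_{b+1}$. It is determined by the relative order of its first $b+1$ entries, the placement of the components of $F_{b+1}$ in the $b+2$ intervals between them, and a binary choice at each non-leaf vertex of $F_{b+1}$.
\end{proof}

\subsection{Patterns with only trivial strong equivalences}

Give a value $v$ the \emph{color} $\chi(v)=1$ if it ends a window of length $2$, and $\chi(v)=0$ otherwise.

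\begin{defn}
A pattern is \emph{locked} if the following hold.
\begin{enumerate}
\item[(a)] It begins with $1,2,3,k$ and has no two consecutive ascents afterward.
\item[(b)] No three consecutive values in $[4,k-1]$ have the same color.
\item[(c)] If $v,v+1\in[4,k-1]$ have the same color, then $v-1$ or $v+2$ occurs after both.
\end{enumerate}
\end{defn}

A pattern satisfying (a) has overlap $3$, and $[2,4]$ is its only window of length $3$.

\begin{lem}\label{manylocked}
There are at least $e^{-O(k)}k!$ locked patterns of length $k$, for all large $k$.
\end{lem}

\begin{proof}
Choose integers $1=m_0=m_1\le\cdots\le m_s\ge\cdots\ge m_r=1$ with sum $\lfloor(k-3)/2\rfloor$ as follows. Start from a peak $m_s=k/6-O(\log k)$, halve repeatedly on both sides, rounding up, and pad on the left with $O(\log k)$ ones. Then $\sum_tm_t\log(k/m_t)=O(k)$.

Divide $4,5,\ldots$ into consecutive intervals $V_0,\ldots,V_r$, and assign digits to their values in increasing order. The interval $V_0$ receives the single digit $0$. For $t\ge1$, the interval $V_t$ receives $m_t$ zeros and $m_{t-1}$ ones, arranged in blocks $01$ and $001$ if $t\le s$, and in blocks $01$ and $011$ if $t>s$. This uses all of $[4,k-1]$, except possibly $k-1$.

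For $t<r$, let \emph{stage $t$} be any list that alternates between the zeros of $V_t$ and the ones of $V_{t+1}$, starting with $\min V_t$. Stage $r$ consists of the zero of $V_r$. Write $1,2,3,k$, then $k-1$ if it is unused, and then the stages in the order $s,s+1,\ldots,r,s-1,\ldots,0$.

Every stage is entered by a descent, so (a) holds and the digits are the colors. This gives (b). In a block $001$ or $011$, the unrepeated digit belongs to a later stage than the other two. The only other equally colored pair is $4,5$, and $6$ is the last entry. This gives (c). The number of choices is $\prod_{t<r}m_t!(m_t-1)!\ge e^{-O(k)}k!$.
\end{proof}

The last paragraph of the next proof follows Ren's comparison of $2$-clusters for grounded patterns \cite[Section 4.2]{R}. The new point is that $\pi'$ is arbitrary.

\begin{lem}\label{colors}
Let $k$ be large and $\pi$ be locked. If $\pi'\sceq\pi$ and $\pi'(1)=1$, then $\pi'$ satisfies \emph{(a)} and $\chi'=\chi$.
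\end{lem}

\begin{proof}
Put $K=k-2$, $a=\pi'(2)-2$, $c=K-a$, and $H=\binom{2K}K$. Shuffling the unshared labels of two instances gives
\begin{equation}\label{rtwo}
r'_{2k-2,2}=\frac12\binom{2a}a\binom{2c}c+\sum_{(p,q)}\binom{q-p-1+a}a\binom{k-q+c}c,
\end{equation}
where $p<q$ are the entries of a window of length $2$ in $\pi'$. The values $p$ are distinct and at least $2$, and the values $q$ are distinct. In the corresponding formula for $\pi$, we have $a=0$, and both $q=3$ and some $q\in\{4,5,6\}$ occur. Hence $r_{2k-2,2}\ge(17/16-o(1))H$.

If $c=0$, then $q<k$ and each summand is at most $2^{-(p-1)-(k-q)}H$. By the Cauchy--Schwarz inequality, \eqref{rtwo} is at most $(1/2+1/3)H$, which is too small.

If $a,c\ge1$, the first term is at most $(1/4+o(1))H$ by log-convexity. Consider the binary words with $K$ ones and $K-p+1$ zeros, of which there are at most $2^{1-p}H$. The summand for $(p,q)$ counts those with exactly $a$ ones in a specified nonempty proper prefix. For fixed $p$, a fraction $1/2+o(1)$ of the words have different first and last digits, and exchanging these digits shows that at most half of those words are counted. So the sum is at most $(3/4+o(1))H\sum_{p\ge2}2^{1-p}$. The total is at most $(1+o(1))H$, again too small.

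Thus $a=0$. Each of the numbers $\binom{k-q+K}K$, for $3\le q\le k$, is more than twice the next, so their subset sums are distinct and $\chi'=\chi$. As $\chi'(3)=1$, we have $\pi'(3)=3$. Now $r'_{2k-3,2}=\frac12\binom{2k-6}{k-3}+\sum_q\binom{2k-q-3}{k-3}$, summed over the values $q\ge4$ ending a window of length $3$. These subset sums are also distinct, so only $q=k$ occurs. Since $[2,4]$ is a window of $\pi'$, condition (a) follows.
\end{proof}

\begin{prop}\label{locked}
For large $k$, the strong class of a locked pattern $\pi$ is $\{\pi,\overline\pi\}$.
\end{prop}

\begin{proof}
Let $\pi'\sceq\pi$. By Theorem \ref{gp}, we may assume $\pi'(1)=1$. By Lemma \ref{colors} and Theorem \ref{rigid}, the patterns have the same first four entries, colors, and search tree. Suppose they differ, and let $j\ge6$ be the last position where they do.

We compare their $3$-clusters with $3k-j-1$ vertices. Three instances with distinct starting vertices cover at least $3k-6$ vertices, and the primitive counts agree by Lemma \ref{shape}. In any other cluster, two instances form a primitive cluster $\Gamma$ in which they share $i$ vertices, and the third shares $\ell\le3$ vertices with $\Gamma$. Here $i=j+1-\ell\ge4$. The shared vertices carry the $\ell$ smallest labels of whichever of these two parts starts lower. Its other labels are shuffled freely with those labels of the upper part that exceed the last shared label.

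If $\Gamma$ is the lower part, the count depends only on \eqref{two} and on the values ending windows of each length, so it agrees for $\pi$ and $\pi'$. If $\Gamma$ is the upper part, the last shared vertex is an arbitrary non-root vertex when $\ell=1$, and is the vertex with the largest label when $\ell=3$. These counts agree too. So the remaining counts, with $\ell=2$ and $i=j-1$, must agree.

Choose a uniformly random $\Gamma$ with $i=j-1$. Color its vertices of depth $t$ by $\chi(\pi(t))$, and let $\omega$ list its $n=2k-j+1$ colors in increasing order of label. We have shown that $\mathbb E\sum_t\omega_t\binom{n-t+k-2}{k-2}$ is the same for $\pi$ and $\pi'$. The binomial coefficients are positive and strictly decreasing in $t$. By summation by parts, under any coupling,
\begin{equation}\label{abel}
\sum_{t=1}^n\gamma_t\,\mathbb Ed_t=0,\qquad\text{where }d_t=\sum_{s\le t}(\omega'_s-\omega_s)\text{ and all }\gamma_t>0.
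\end{equation}

Let $y=\pi(j)$, $y'=\pi'(j)$, and $U=\pi([j+1,k])=\pi'([j+1,k])$. The word $\omega$ is obtained from $1,\ldots,k$ by replacing each maximal interval of $U\cup\{y\}$ with an independent uniform shuffle of two copies of it, and then applying $\chi$. For $\omega'$ we use $U\cup\{y'\}$. We couple the words by using the same shuffles for corresponding components of $F_{j-1}$. We claim that $\chi$ is constant between $y$ and $y'$ inclusive. This claim is symmetric in the two patterns, so assume $y<y'$ while proving it. Position $j$ cannot have two children, since the values of their subtrees would force $y=y'$.

If $j$ is a leaf, the words differ only in that a segment $\chi(y)\,\eta\,\chi(y')$ becomes $\eta\,\chi(y')\chi(y')$. Here $\eta$ lists, with possible repetitions, the colors of all values strictly between $y$ and $y'$.

If $j$ has one child, its subtree holds the values $[y+1,y'-1]$. A shuffle of two copies of $[y,y'-1]$ followed by $y'$ then becomes $y$ followed by the same shuffle of two copies of $[y+1,y']$. Just after a step of the first shuffle that uses one copy, when $e$ values of the other have been used, the difference of partial sums is $\chi(y+e)-\chi(y)$. After the segment, it is $\chi(y')-\chi(y)$.

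In both cases, every $d_t$ equals $\chi(v)-\chi(y)$ for some $v\in[y,y']$, and each such $v$ arises with positive probability. As there are only two colors, these differences all have the same weak sign. So \eqref{abel} proves the claim.

By (b), $\{y,y'\}=\{v,v+1\}$ for some $v$, and so $j$ is a leaf. Hence neither $v-1$ nor $v+2$ lies in $U$. Both then precede $y$ in $\pi$, contradicting (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The first assertion follows from Theorem \ref{main}, Lemma \ref{manylocked}, and Proposition \ref{locked}. For the second, take $b=\lfloor\sqrt k\rfloor$. By Lemma \ref{long}, only $o(k!)$ patterns have overlap greater than $b$. Hence only $o(k!)$ patterns lie in classes where these form a majority. The leaves of the search tree correspond to the local maxima of $\pi^{-1}$, whose number has mean $(k+1)/3$ and variance $O(k)$. So $\nu=(2/3+o(1))k$ for almost all $\pi$, and Corollary \ref{size} completes the proof.
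\end{proof}

\subsection{The number of equivalence classes}

For ordinary equivalence, we have only the alternating sums of Lemma \ref{ordinary}. We construct a large family in which the first discrepancy between two search trees cannot cancel in these sums.

Fix a sufficiently large odd constant $d$. For large $k$, choose $r$ with $\sqrt k\le2^r<2\sqrt k$, and let $t=\lfloor(k-2)/(d2^r)\rfloor$. The \emph{cells} are the sets $\{v:(s-1)2^r<v-2<s2^r\}$ for $1\le s\le dt$. Divide them into $d$ \emph{groups} of $t$ consecutive cells. The \emph{rank} of a value $v$ in a cell is the $2$-adic valuation of $v-2$.

\begin{defn}
An \emph{interleaved} pattern consists of a head followed by a body. The \emph{head} is $1,2$ and then all other values outside the cells, in decreasing order. To form the \emph{body}, list the values of each group in any order of weakly decreasing rank. Then take one entry from each list in turn, cycling from the highest group to the lowest. The \emph{signature} records, for each cell, the last position holding one of its values.
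\end{defn}

The following properties are immediate from the construction.
\begin{enumerate}
\item[(P1)] The overlap is $2$. The values of color $1$ are $k$ and those in the highest group.
\item[(P2)] The sizes of $A_j$ and $B_j$ do not depend on the interleaved pattern, and hence neither does the multiset of gap sizes of any level. For a body position $j$ whose value has rank $\ell$, both sizes are $a_j=2^\ell-1$. The leaves form a final segment of positions, all greater than $k/2$.
\item[(P3)] The components of the search tree restricted to the body correspond to the cells, and positions in one component are congruent modulo $d$. The ancestors in the head of a body position depend only on its cell.
\end{enumerate}

\begin{prop}\label{distinct}
Interleaved patterns with the same signature and different search trees are not c-forest-Wilf equivalent.
\end{prop}

\begin{proof}
Call a pair $h<i$ \emph{bad} if $h$ is an ancestor of $i$ in exactly one of the search trees of $\pi$ and $\pi'$. Let $c$ be the largest sum of a bad pair, call the bad pairs with sum $c$ \emph{critical}, and let $n=3k+2-c$. We show that Lemma \ref{ordinary} is violated at $n$.

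\emph{Step 1: critical pairs.} Let $i$ be a body position, and let $g$ and $i^*$ be the first and last positions of its body component for $\pi$. If $g+i>c$, then $i$ and $i^*$ also descend from $g$ for $\pi'$. As the signatures agree,
\begin{equation}\label{cell}
g+i>c\quad\Longrightarrow\quad\pi(i)\text{ and }\pi'(i)\text{ lie in the same cell}.
\end{equation}
By (P3), both members of a critical pair $(h,i)$ therefore lie in the body, and $h\equiv i\pmod d$. Thus $2h\equiv c$, and the first members of all critical pairs are congruent modulo $d$.

Say that $h$ is an ancestor of $i$ for $\pi$, and let $e$ be its child with $i\in D_e$. If some $i'>i$ lay in $D_e$, then by the maximality of $c$, both $h$ and $e$ would be ancestors of $i'$ for $\pi'$, and $e$ would be an ancestor of $i$. Then $h$ would be an ancestor of $i$ for $\pi'$, which is false. So $i=\max D_e$. In particular, $i$ is a leaf. Body positions are at least $5$, so $c\ge i+5$ and $n<5k/2$.

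\emph{Step 2: primitive clusters.} Partition a shape $S$ with $m$ leaves into $m$ downward paths ending at leaves. If these start at depths $1,i_1,\ldots,i_{m-1}$, then $|S|=k+\sum_s(k+1-i_s)$. So for $|S|\le n$ and $s\ne s'$, we have $i_s+i_{s'}\ge c$, with equality only if $m=3$ and $|S|=n$.

A vertex contributes a nontrivial factor in Lemma \ref{shape} only if a path starts at one of its children, say at depth $i_s$. This factor is determined by the sizes of the gaps of level $i_s-1$, together with their intersections with $[i_{s'},k]$ for $s'\ne s$. The gap containing a position $i'$ is $D_{h'}$, where $h'$ is the least ancestor of $i'$ with $h'\ge i_s$. By (P2), the factor agrees for the two patterns unless some bad pair has $h'\ge i_s$ and $i'\ge i_{s'}$.

Thus all shapes with at most $n$ vertices have equal counts, except for those with $m=3$ whose starting depths form a critical pair $(h,i)$. For any $h<i$ with $i$ a leaf, the count for these starting depths is
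\[T(h,i)=2^{k-i}\prod_{A\text{ of level }h-1}\binom{2|A|+|A\cap[i,k]|}{|A|}.\]

\emph{Step 3: other clusters.} By (P1), three instances with distinct starting vertices cover at least $3k-4>n$ vertices. So a nonprimitive cluster on $[n]$ is a union of two primitive clusters, an upper one $\Gamma_1$ and a lower one $\Gamma_2$. The root of $\Gamma_2$ has just one child in $\Gamma_2$, as otherwise there would be at least $3k-3$ vertices. Hence they share a path of $\ell\in\{1,2\}$ vertices, which carry the smallest labels of $\Gamma_2$. The last vertex $w$ of this path is any non-root vertex of $\Gamma_1$ if $\ell=1$, and any vertex of color $1$ if $\ell=2$. If $N_w$ labels of $\Gamma_1$ exceed that of $w$, the labels can be combined in $\binom{N_w+|\Gamma_2|-\ell}{N_w}$ ways.

Both primitive clusters have fewer than $n$ vertices, so by Step 2 their counts agree shape by shape. Moreover, $|\Gamma_1|\le n+2-k$, so $\Gamma_1$ has a single vertex at each depth less than $c-3$. The positions from $c-3$ on lie in the body, and by \eqref{cell} they have the same cells for both patterns. The shape of $\Gamma_1$ thus determines how many of its vertices correspond to each cell, in the same way for $\pi$ and $\pi'$. Since cells are monochromatic, it also determines the list of colors in order of label. So the nonprimitive counts agree for every $m$.

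\emph{Step 4: no cancellation.} It remains to show that $\sum(T(h,i)-T'(h,i))\ne0$, summed over critical pairs. Take such a pair, say with $h$ an ancestor of $i$ for $\pi$. Let $a=a_h$, and let $y\le(a+1)/2$ be the number of descendants of $h$ after $i$. With $[i+1,k]$ in place of $[i,k]$, the products defining $T$ and $T'$ would agree. By Step 1, the gap containing $i$ has size $2a+1$ and $y$ later positions for $\pi$, while it has size $a$ and no later positions for $\pi'$. Therefore
\[\frac{T(h,i)}{T'(h,i)}=\frac{4a+3+y}{2a+2+y}\cdot\frac{a+1}{2a+1}=1+\frac{a+1-ay}{(2a+2+y)(2a+1)}.\]
This ratio lies in $(1/2,2)$. Also $a+1\ne ay$, since equality would force $a=1$ and $y=2$. Whichever pattern has the ancestor relation, it follows that
\begin{equation}\label{term}
\frac{T(h,i)}{30a_h^2}\le|T(h,i)-T'(h,i)|\le T(h,i).
\end{equation}

Now let $h$ be a non-leaf body position, and let $i-1$ and $i$ be leaves with $h+1<i-1$. Then $T(h+1,i-1)\le4T(h+1,i)$, while $T(h,i)/T(h+1,i)$ is a value of $R$ with all four arguments at least $a_h$. By Lemma \ref{ratio}(iii),
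\[T(h,i)\ge\tfrac14\max(5,c_0\sqrt{a_h})\,T(h+1,i-1).\]
Let $(h,i)$ be the critical pair with the least $h$. Any other is $(h+sd,i-sd)$ for some $s\ge1$. Apply the last inequality $sd$ times, using the square-root bound for the first four steps, where the gap sizes are at least $a_h/3$. This gives
\[T(h+sd,i-sd)\le C_0\,a_h^{-2}(4/5)^{sd}\,T(h,i)\]
for an absolute constant $C_0$. For large $d$, the bounds \eqref{term} show that the term for $(h,i)$ exceeds all the others combined in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
By Theorem \ref{main}, there are at most $(e^{-ck}+2^{-k/3000})k!$ strong classes, and there are no more ordinary classes than strong ones. In the other direction, the number of interleaved patterns is $\prod_{\ell=0}^{r-1}((t2^\ell)!)^d\ge e^{-O(k)}k!$, by Stirling's formula and $dt(2^r-1)=k-O(\sqrt k)$. There are at most $k^{dt}=e^{o(k)}$ signatures, and each search tree arises from at most $2^k$ patterns. So $e^{-O(k)}k!$ interleaved patterns share a signature and have distinct search trees. By Proposition \ref{distinct}, they are pairwise inequivalent.
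\end{proof}

\end{document}
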